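# Spectrally-Shaped Disorder in Provably Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point patterns with a prescribed structure factor are usually obtained by non-convex optimization. Single iterations are fast, but neither success nor total running time is guaranteed. We give a randomized algorithm with both guarantees. In any dimension, it realizes any target bounded by $S_{\max}$ on a ball of wave-vectors, provided that $\chi S_{\max}$ is below a constant, where $\chi$ is the number of constraints per degree of freedom. For $N$ points at fixed accuracy, the total cost is $O(N\log^3N)$, and it drops to $O(N)$ for stealthy targets. The patterns have a hard core and no Bragg peaks. We show that the condition on $\chi S_{\max}$ is necessary up to the value of the constant, which in our proof is small. In $2d$, a variant reaches every $\chi<0.453$ for weak targets, at the price of retaining crystalline order.

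---

The structure factor of a disordered medium sets its single-scattering response and its large-scale density fluctuations [1,2]. Designing such a medium is therefore an inverse problem: given a target spectrum, find points that produce it.

The standard approach minimizes a loss over point positions [3]. With the Fast Reciprocal-Space Correlator (FReSCo), Shih, Casiulis and Martiniani [4] reduced the cost of one iteration to $O(N\log N)$, and the method has since been carried to the sphere [5]. Their benchmarks show total times close to $N\log N$, with iteration counts bounded empirically by small powers of $N$. However, no theorem ensures that the iteration converges, or that a given target has a solution.

Rigorous results cover narrower problems. Constructions based on tilings [6,7], including the linear-time algorithm of Lotz and Klatt [8], suppress the structure factor to finite order at the origin, but do not prescribe it on a ball. Exactly stealthy patterns, whose structure factor vanishes on a ball, follow from existence theorems for designs [9] and from lattice induction [10]. These results do not treat general targets.

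In this paper, we give what is to our knowledge the first algorithm proved to realize arbitrary bounded targets, on a number of wave-vectors proportional to $N$, in near-linear *total* time. It replaces minimization by two random processes. The first selects Fourier phases, and the second condenses a continuous density into points.

In the following, we state the guarantee, specialize it to stealthy structures, show that its range is optimal up to a constant, and give a variant for large $\chi$. All proofs are in Methods. We report no simulations.

***Algorithm –*** Consider $N$ points $r_n$ in a periodic cube of volume $L^d=N$. For $k\in(2\pi/L)\mathbb Z^d$, let

$$\widehat\rho(k)=\sum_ne^{ik\cdot r_n},\qquad S(k)=|\widehat\rho(k)|^2/N .$$

A target is an even function $S_0\ge0$ on the set $\mathcal K=\{k:0<|k|\le K\}$, assumed nonempty. As in Ref. [4], $\chi=|\mathcal K|/(2dN)$. Costs count real arithmetic operations, elementary functions and random draws.

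**Theorem 1.** *There are constants $c,\sigma,C>0$, depending only on $d$, with the following property. Let $S_0\le S_{\max}$, where $S_{\max}\ge1$ and $\chi S_{\max}\le c$, and let $0<\varepsilon<1/2$. A randomized algorithm returns $N$ points such that, for all $u>0$:*

1. *for each $k\in\mathcal K$, $\ \mathbb P\big(|\sqrt{S(k)}-\sqrt{S_0(k)}|>\varepsilon\sqrt u\big)\le4e^{-u}$;*
2. *any two points are always at least $\sigma$ apart;*
3. *for each other $k\ne0$, $\ \mathbb P\big(S(k)>C(S_{\max}+u)\big)\le4e^{-u}$.*

*Its expected total cost is $O\big(N\log^3N+N\log^{d+3}(1/\varepsilon)\big)$. If $S_0\equiv0$, the first term is absent.*

The target need not be smooth or isotropic, and it is met by a single configuration. Indeed, take $u=\ln(4N|\mathcal K|)$ and replace $\varepsilon$ by $\varepsilon/\sqrt u$. Then all constraints hold to accuracy $\varepsilon$ with probability at least $1-1/N$, within the same general cost bound. Letting $\varepsilon\to0$, compactness gives an exact solution with hard core $\sigma$.

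The first step chooses the phases of $\widehat\rho(k)$, which the target leaves free. Independent phases are a poor choice. They typically produce excursions of $\sqrt{\log N}$ standard deviations [11], whereas a density must stay nonnegative. We use the following result instead.

**Lemma 1.** *Let $U$ be a complex $P\times P$ matrix with $P\ge2$, $\|U\|\le1$, and entries of modulus at most $P^{-1/2}$. A vector $z$ with all $|z_k|=1$ and $\|Uz\|_\infty\le50$ can be found with an expected $O(\log^2P)$ products by $U$ and $U^\dagger$, and $O(P\log^2P)$ other operations.*

That such vectors exist, with some absolute constant, follows from Spencer's theorem [12]. The input-sparsity algorithm of Jain, Sah and Sawhney [13] still takes quadratic time for a Fourier matrix. We adapt the Lovett–Meka walk [14] by replacing its exact projections with a Chebyshev filter, a familiar device in numerical linear algebra [15]. Each product then costs one fast Fourier transform (FFT).

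The second step divides the resulting density into $N$ clouds of unit mass and shrinks them at random. Half of the clouds shrink at a time, by balanced sampling [16]. The other half are slightly tilted to cancel the error on $\mathcal K$. The tilt is linear in the error, and the tilted clouds are fixed before the draw, so the total density is a martingale.

***Structure of the patterns –*** The martingale property also controls the unconstrained spectrum. By item 3, $\mathbb E\,S(k)=O(S_{\max})$ at every unconstrained $k\neq0$. With high probability, $S=O(S_{\max}+\log N)$ on any polynomially large set of these wave-vectors. This is the order of magnitude found in an ideal gas, whereas a Bragg peak has height of order $N$. The statement concerns pair correlations only, and order may remain in higher correlations, as in cloaked lattices [17].

***Stealthy hyperuniform structures –*** For $S_0\equiv0$ there are no phases to choose, and the algorithm uses no Fourier transform. At fixed $\chi\le c$, it gives $\mathbb E\,S(k)\le4\varepsilon^2$ throughout $\mathcal K$ in time $O(N\log^{d+3}(1/\varepsilon))$. Meeting all constraints simultaneously at fixed accuracy takes $O(N(\log\log N)^{d+3})$. Both bounds for the whole construction are asymptotically below the $N\log N$ cost of one FReSCo iteration.

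***Limits of realizability –*** If $\chi>1$, almost no target is realizable, because a smooth map from $dN$ coordinates to $|\mathcal K|/2>dN$ values has an image of measure zero. Counting degrees of freedom is not sufficient, however.

**Theorem 2.** *There is a constant $C$, depending only on $d$, with the following property. Suppose that $KL\ge2\pi\sqrt d$ and $\chi S_{\max}>C$. Then no configuration realizes the target equal to $S_{\max}$ when $k_1L/2\pi$ is odd, and to $0$ otherwise.*

The hypothesis of Theorem 1 is thus the correct one, up to a constant factor.

***A variant for large $\chi$ –*** FReSCo is run at $\chi\approx0.4$ in Ref. [4]. In $2d$, Lemma 1 gives a guarantee in this range for weak targets. Take a periodic box made of $n\times n$ cells of a triangular lattice $\Lambda$ with cell area $2$, so that $N=2n^2$. The shortest vectors of the reciprocal lattice $\Lambda^*$ have length $K_*=2\pi/3^{1/4}$.

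**Theorem 3.** *For each $K<K_*$ there are $s_0,\sigma>0$, independent of $n$, with the following property. For every target with $S_0(k)\le s_0|k|^2$ and every $0<\varepsilon<1/2$, one can compute $N$ points, at least $\sigma$ apart, with $|\sqrt S-\sqrt{S_0}|\le\varepsilon$ on all of $\mathcal K$. The expected cost is $O(N\log^4(N/\varepsilon))$.*

Since $\chi\to K^2/16\pi$ as $n\to\infty$, this covers every $\chi<\pi/(4\sqrt3)\approx0.4534$. These patterns are small deformations of a crystal, and they keep Bragg peaks outside $\mathcal K$.

***Conclusions –*** We have shown that any bounded spectrum on a ball can be imposed in near-linear total time, with a hard core, without Bragg peaks, and with a number of points that is optimal up to a constant factor. The advance is asymptotic. As proved, $c$ and $\sigma$ in Theorem 1 are far too small to compete with FReSCo at practical sizes, and we prove nothing about the convergence of FReSCo itself. Obtaining a guarantee without Bragg peaks for targets of order one at $\chi\approx0.4$ remains open.

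**References**

[1] S. Torquato, Phys. Rep. **745**, 1 (2018).

[2] K. Vynck *et al.*, Rev. Mod. Phys. **95**, 045003 (2023).

[3] O. U. Uche, S. Torquato and F. H. Stillinger, Phys. Rev. E **74**, 031104 (2006).

[4] A. Shih, M. Casiulis and S. Martiniani, arXiv:2305.15693.

[5] M. Casiulis and S. Martiniani, arXiv:2608.24867.

[6] A. Gabrielli, M. Joyce and S. Torquato, Phys. Rev. E **77**, 031125 (2008).

[7] J. Kim and S. Torquato, Phys. Rev. E **99**, 052141 (2019).

[8] L. Lotz and M. A. Klatt, arXiv:2605.22803.

[9] A. Bondarenko, D. Radchenko and M. Viazovska, Ann. Math. **178**, 443 (2013); B. Gariboldi and G. Gigante, Anal. PDE **14**, 1701 (2021).

[10] M. Björklund, arXiv:2607.25616.

[11] R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).

[12] J. Spencer, Trans. Amer. Math. Soc. **289**, 679 (1985).

[13] V. Jain, A. Sah and M. Sawhney, arXiv:2206.04549.

[14] S. Lovett and R. Meka, SIAM J. Comput. **44**, 1573 (2015).

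[15] Z. Allen-Zhu and Y. Li, arXiv:1608.04773.

[16] J.-C. Deville and Y. Tillé, Biometrika **91**, 893 (2004); see also J. Beck and T. Fiala, Discrete Appl. Math. **3**, 1 (1981).

[17] M. A. Klatt, J. Kim and S. Torquato, Phys. Rev. E **101**, 032118 (2020).

## Methods

***Conventions –*** Unless stated otherwise, $C$ depends only on $d$ and may change between lines. We write $\widehat\mu(k)=\int e^{ik\cdot x}d\mu$, and use the same notation for sums over a lattice.

We use the maximal Azuma–Hoeffding inequality. Suppose that the increments of a real martingale started at $0$ are either bounded by $s_j$, or conditionally Gaussian with variance at most $s_j^2$. Then its modulus ever exceeds $t$ with probability at most $2\exp(-t^2/(2\sum s_j^2))$. For complex martingales, we apply this to the real and imaginary parts.

***Flat phases –*** We prove Lemma 1. Set $\lambda=\lceil8\ln(16P)\rceil$ and start from $z=0$. Keep budgets $r_k=1-|z_k|^2$, their mean $V$, and unit tangents $\tau_k=iz_k/|z_k|$, with $\tau_k=1$ if $z_k=0$. The real-linear map

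$$A\xi=U(\tau_k\sqrt{r_k}\,\xi_k)_k$$

from $\mathbb R^P$ to $\mathbb C^P\cong\mathbb R^{2P}$ has norm at most $1$. Each of its real rows has squared norm at most $V$.

Call the coordinates of $Uz$ *sites*. Given a set $X$ of flagged sites, let $\Pi$ project onto them and put $B=A^{\mathsf T}\Pi A$. Then $0\preceq B\preceq1$ and $\operatorname{rank}B\le2|X|$. Define a polynomial $g$ of degree $D$ by

$$g(\sin^2\theta)=\frac{\sin((2D+1)\theta)}{(2D+1)\sin\theta}.$$

It satisfies $g(0)=1$, and on $[0,1]$ both $|g|\le1$ and $xg(x)^2\le(2D+1)^{-2}$. The Chebyshev recurrence applies $g(B)$ with $D$ products by $B$.

One step draws a standard Gaussian vector $\xi$, sets $y=g(B)\xi$, and updates

$$z_k\leftarrow z_k+\tau_k\sqrt{r_k/\lambda}\;y_k,\qquad r_k\leftarrow r_k(1-y_k^2/\lambda)_+ .$$

The move is tangential, so $r_k=1-|z_k|^2$ persists as long as $y_k^2\le\lambda$. The following estimates hold whether or not it does.

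Each $y_k$ has variance at most $1$. Each real component of $Uz$ receives a centered Gaussian increment of variance at most $V/\lambda$. At a flagged site, this variance is also at most $(2D+1)^{-2}/\lambda$, because $\|\Pi Ag(B)\|^2=\|Bg(B)^2\|$.

Next, $g(B)^2$ dominates the projection onto $\ker B$, and $r_k\le1$. Hence $\sum_kr_k\mathbb Ey_k^2\ge PV-2|X|$. Using $(1-t)_+\le1-t+t^2/4$ and $\mathbb Ey_k^4\le3$, we obtain

$$\mathbb E[V_{\rm new}\mid\text{past}]\le\Big(1-\frac1\lambda+\frac1{\lambda^2}\Big)V+\frac{2|X|}{\lambda P}.\tag{M1}$$

Stage $j=1,2,\dots$ starts with $V\le v=2^{1-j}$ and no flags. It runs $4\lambda$ steps with $D=\lceil j^2\sqrt\lambda\rceil$. A site is flagged for the rest of the stage once it has moved, since the start of the stage, by more than

$$\beta_j=4\sqrt{v\ln(512/v)} .$$

Since $V$ never increases, each site is flagged with probability at most $4e^{-\beta_j^2/(16v)}=v/128$. By Eq. (M1), the stage ends with $\mathbb EV\le(e^{-3.8}+1/16)v<v/10$. Hence it ends with $V\le v/2$ with probability at least $4/5$.

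Consider three further events:

- some $y_k^2$ exceeds $\lambda$;
- a single step moves some site by more than $\sqrt{2v}$;
- some site moves by more than $\sqrt2/j^2$ after being flagged.

The variance bounds give them probabilities at most $8\lambda Pe^{-\lambda/2}$, $16\lambda Pe^{-\lambda/2}$ and $4Pe^{-\lambda/2}$, which sum to less than $1/10$. We repeat the stage until $V\le v/2$ and none of these events occurs, which takes $O(1)$ trials on average. An accepted stage moves each site by at most $\beta_j+\sqrt{2v}+\sqrt2/j^2$.

After $J=\lceil\log_2\lambda\rceil$ stages, $V\le1/\lambda$. We then add $\pm\tau_k\sqrt{r_k}$ to $z_k$ with independent signs, which makes $|z_k|=1$. This moves some site by more than $\sqrt2$ with probability at most $4Pe^{-\lambda/2}$, in which case we redraw the signs. Altogether,

$$\|Uz\|_\infty\le\sqrt2+\sum_{j\ge1}\big(\beta_j+2^{1-j/2}+\sqrt2/j^2\big)<50 .$$

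The expected number of products is $O(\lambda^{3/2}J^3)=O(\log^2P)$. ∎

***From phases to a density –*** We now begin the proof of Theorem 1. Since $|\mathcal K|\ge(KL)^d/C$, we have $K^d\le C\chi$, so $K$ is as small as needed when $c$ is small. All grids below are nested, with spacings $L/2^j$.

Take a grid of $P=N/h^d$ cubes of side $h$, where $1/2<Kh\le1$, and put the origin at the center of a cube. The form factor $\Phi(k)=\prod_i\operatorname{sinc}(k_ih/2)$ is at least $2^{-d}$ on $\mathcal K$. Set $\zeta_k=z_k\sqrt{NS_0(k)}/\Phi(k)$, with $|z_k|=1$ and $z_{-k}=\bar z_k$. On the cube centered at $x$, define

$$\rho_0=1+\frac1N\sum_{k\in\mathcal K}\zeta_ke^{-ik\cdot x}.$$

The vectors of $\mathcal K\cup\{0\}$ are distinct modulo $2\pi/h$, and $\Phi$ vanishes at the nonzero multiples of this period. Therefore $\rho_0$ has mass $N$, and

$$|\widehat\rho_0(k)|^2=NS_0(k)\ \text{ on }\mathcal K,\qquad|\widehat\rho_0(k)|^2\le CNS_{\max}\ \text{ for all }k\ne0.\tag{M2}$$

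If $S_0\equiv0$, then $\rho_0=1$. Otherwise, apply Lemma 1 to $U_{xk}=P^{-1/2}e^{-ik\cdot x}|\zeta_k|/\max|\zeta|$, with one column for each pair $\pm k$ and the other columns zero. At cost $O(N\log^3N)$, this gives

$$\|\rho_0-1\|_\infty\le C\sqrt{PS_{\max}/N}\le C\sqrt{\chi S_{\max}}\le1/2 .$$

***Clouds –*** Cut the box into tiles of side $w_0\in[2,4)$. Each has mass at least $1$. Order them along a snake path, lay their masses end to end on $[0,N]$, and cut at the integers. This writes $\rho_0$ as a sum of $N$ probability measures, called clouds. Each is a mixture of uniform measures on at most two adjacent tiles.

Clouds have diameter at most $8\sqrt d$. Since $\rho_0\le3/2$, at most $m=m(d)$ of them meet any unit ball. Fix a power of two $Q\ge4\sqrt d\,(m+1)$.

We perform $p\ge2$ sweeps, at scales $w=w_0,\,w_0/Q,\dots$. At scale $w$, cloud $n$ has the form

$$\nu_n=(1+t_n\cdot s)\,\bar\nu_n .$$

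The base $\bar\nu_n$ is uniform on one grid cube of side $w$, or is the initial mixture in the first sweep. The function $s_i$ equals $\pm1$ on the upper and lower halves of each cube in direction $i$. The tilt $t_n$ is initially zero, and will always satisfy $\|t_n\|_1\le1$.

To *refine* a cloud is to draw a cube of side $w/Q$ with probability given by $\nu_n$, and to replace $\nu_n$ by the uniform measure on that cube. This preserves its expectation. Each sweep refines every cloud once.

Clouds are refined in *units*. A unit is a single cloud, except in the second sweep, where it is a connected cluster of touching or coinciding cubes. A cluster has at most $m$ members. Otherwise, $m+1$ connected members would fit in a set of diameter $(m+1)\sqrt d\,w_0/Q\le1$.

Each member of a cluster picks one of its $2^d$ half-size cubes according to its own tilt. The position within that half-size cube is an index in $(\mathbb Z/(Q/2)\mathbb Z)^d$. Member $j$ receives the index $v+2je_1$, where $v$ is uniform and common to the cluster. Each member thus has the correct marginal law.

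Since $Q/2\ge2m$, the new cubes of one cluster are at least $w_0/Q^2$ apart. So are those of different clusters. Later clouds stay inside these cubes, which proves item 2 with $\sigma=2/Q^2$.

***Balanced sweeps –*** Cut the box into blocks $b$, with centers $x_b$ and side $\ell\in[\ell_0,2\ell_0)$. The large constant $\ell_0(d)$ is fixed below, and until then $C$ is independent of it. We take $c$ small enough that $K\le\ell^{-d-1}$, so that $\ell\le h$ and $4\ell\le L$.

Assign each unit to the block containing the first tile of its first member. For large $\ell_0$, the clouds assigned to $b$ lie in $|x-x_b|_\infty\le\ell$. Since $1/2\le\rho_0\le3/2$, their number is between $\ell^d/4$ and $C\ell^d$. Split the units of each block into two groups, each with at least $\ell^d/10$ clouds.

A sweep has two halves. In each half, one group of every block is refined while the other serves as a *reserve*. Blocks are sampled independently, by the following form of the cube method [16].

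Each outcome of a unit determines a vector, the sum of the centers of its new cubes. Call a unit undecided if at least two of its outcomes have positive probability. While more than $d$ units are undecided, choose $d+1$ of them, and two possible outcomes for each. Some nonzero combination of the $d+1$ transfers of probability leaves the expected total vector unchanged. Move along it, forwards or backwards, until some probability vanishes, choosing the direction with odds that make the mean move zero. Each move eliminates an outcome. Finally, sample the at most $d$ remaining units independently.

This preserves all marginals and takes bounded time per block. Let $\Delta_b$ be the resulting change of the density of block $b$. It has zero mass and zero conditional expectation. Write $\|\cdot\|_W$ for the supremum of the integral against $1$-Lipschitz functions. Only $d$ units affect the dipole moment, and no mass moves farther than $Cw$. Hence

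$$\Big|\int(x-x_b)\,d\Delta_b\Big|\le Cw,\qquad\|\Delta_b\|_W\le C\ell^dw.\tag{M3}$$

Let the reserve of block $b$ contain $n_b$ clouds, with cubes of side $w'\in\{w,w/Q\}$. Define

$$\eta_{b,i}=\frac4{w'n_b}\sum_{n\in\text{reserve}}s_i\bar\nu_n .$$

This measure has zero mass, dipole moment $e_i$, and $\|\eta_{b,i}\|_W\le1$. For a vector field $\gamma$ on the blocks, put $\eta[\gamma]_b=\sum_i\gamma_{b,i}\eta_{b,i}$. Adding $\eta[\gamma]$ to the density amounts to adding $4\gamma_b/(w'n_b)$ to each reserve tilt in block $b$.

***Local correction –*** We first need a derivative on the block grid that is accurate on $\mathcal K$ and has small norm. We use a damped form of M. Riesz's interpolation formula:

$$(\mathcal D_if)(x)=\frac2{\pi h}\sum_{j\text{ odd},\,|j|\le8p}\frac{(-1)^{(j-1)/2}}{j^2}\,e^{-j^2/(16p)}f(x-jhe_i).$$

Its norm is at most $\pi/(2h)\le4K$, for both the sum norm and the maximum norm over blocks.

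Without damping or truncation, its Fourier multiplier would be $(i/h)\operatorname{tri}(k_ih)$. Here $\operatorname{tri}$ is the $2\pi$-periodic triangle wave with $\operatorname{tri}\theta=\theta$ on $[-\pi/2,\pi/2]$. Damping averages this wave over a centered Gaussian shift $Z$ of variance $1/(8p)$. For $|\theta|\le1$, this changes it by at most $2\mathbb E(|Z|-1/2)_+\le Ce^{-p}$. Truncation contributes at most $Ce^{-4p}$. On $\mathcal K$, the multiplier of $\mathcal D_i$ is therefore $ik_i+O(Ke^{-p})$.

Let $\mu=(\mu_b)$ be a family of zero-mass measures, with $\mu_b$ supported in $|x-x_b|_\infty\le\ell$. Its moments obey

$$M_\alpha(x_b)=\int(x-x_b)^\alpha d\mu_b,\qquad|M_\alpha(x_b)|\le|\alpha|\,\ell^{|\alpha|-1}\|\mu_b\|_W .$$

Let $i(\alpha)$ be the first index with $\alpha_i>0$. Define the effective dipole field $R\mu$ by

$$(R\mu)_i=\sum_{1\le|\alpha|\le p,\ i(\alpha)=i}\frac{\mathcal D^{\alpha-e_i}M_\alpha}{\alpha!}.$$

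The terms with $|\alpha|=1$ are the actual dipoles. In either norm, the other terms total at most the norm of $(\|\mu_b\|_W)_b$ times

$$\sum_{r\ge2}\frac{r\,d^r(4K\ell)^{r-1}}{r!}\le CK\ell.\tag{M4}$$

The total measure has the Taylor expansion $\widehat\mu(k)=\sum_\alpha(ik)^\alpha\widehat M_\alpha(k)/\alpha!$. Compare it term by term with $ik\cdot\widehat{R\mu}(k)$. The terms with $|\alpha|>p$ form a factorial tail. In the others, each multiplier is off by $O(Ke^{-p})$, and these errors sum as in Eq. (M4). Hence

$$\big|\widehat\mu(k)-ik\cdot\widehat{R\mu}(k)\big|\le Ce^{-p}\sum_b\|\mu_b\|_W\qquad(k\in\mathcal K).\tag{M5}$$

By Eq. (M4), $R\eta[\gamma]=(1+E)\gamma$, where $\|E\|\le CK\ell\le1/e$ in both norms if $\ell_0$ is large. After each half-sweep, we add $\eta[\gamma]$ to the density, with

$$\gamma=-\sum_{r=0}^{p-1}(-E)^rR\Delta,\qquad\text{so that}\qquad R(\Delta+\eta[\gamma])=(-E)^pR\Delta.\tag{M6}$$

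Equations (M3) and (M4) give $\|\gamma\|_\infty\le Cw(1+K\ell^{d+1})\le2Cw$. Each reserve tilt therefore changes by at most $CQ/\ell^d$ in the norm $\|\cdot\|_1$. Fix $\ell_0$ so that this is at most $1/2$.

A cloud serves as a reserve at most twice between two refinements, and refinement resets its tilt to zero. Thus $\|t_n\|_1\le1$ always holds, and every cloud remains a probability measure. After the last sweep, we draw one point independently from each cloud.

***Fluctuations and cost –*** From here on, $C$ may depend on $\ell_0$. Condition on the state before a half-sweep. The operators $\eta$ and $E$ are then fixed, and Eq. (M6) is linear in $\Delta$. The change in the density is therefore a sum of independent centered terms

$$\mu^{(b)}=\Delta_b+\eta[\gamma^{(b)}],$$

where $\gamma^{(b)}$ is the response to $\Delta_b$ alone.

The bounds in the sum norm give $\|\gamma^{(b)}\|_1\le Cw$ and $\sum_{b'}\|\mu^{(b)}_{b'}\|_W\le Cw$. Moreover, $\mu^{(b)}$ is a combination of uniform measures on cubes of side at least $w/(2Q)$, with coefficients of bounded absolute sum. Using the decay of their form factors,

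$$|\widehat{\mu^{(b)}}(k)|\le C\min\{|k|w,\ (|k|w)^{-1}\}\qquad(k\ne0).$$

On $\mathcal K$, Eqs. (M5) and (M6) give the stronger bound $Cwe^{-p}$. Each final draw contributes a centered term of modulus at most $\min\{2,\,C|k|Q^{-p}\}$.

There are at most $N$ blocks, and the scales $w$ form a geometric sequence. Thus $\widehat\rho(k)-\widehat\rho_0(k)$ is the final value of a martingale whose squared increment bounds sum to some $\Sigma\le CN$. On $\mathcal K$, we have $\Sigma\le CNe^{-2p}$. By Azuma–Hoeffding,

$$\mathbb P\big(|\widehat\rho(k)-\widehat\rho_0(k)|>2\sqrt{u\Sigma}\big)\le4e^{-u}.$$

Together with Eq. (M2), this proves items 1 and 3 for $p=\lceil\ln(1/\varepsilon)+C\rceil$.

Clusters are found by searching neighboring tiles, in time $O(N)$. Computing the moments costs $O(Np^d)$ per half-sweep. By Horner's rule, applying $R$ takes $O(p^d)$ stencil applications, each of cost $O(Np)$. Equation (M6) needs $p$ applications of $R$, and there are $2p$ half-sweeps. The total is $O(Np^{d+3})$, which completes the proof of Theorem 1. ∎

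***Unrealizable targets –*** We prove Theorem 2. Let $J=\lfloor KL/(2\pi\sqrt d)\rfloor\ge1$, and suppose that a configuration realizes the stated target. Smooth it with the nonnegative Fejér kernel whose Fourier weights at $k=2\pi j/L$ are

$$W_k=\prod_i\Big(1-\frac{|j_i|}{J+1}\Big)_+ .$$

These weights are supported in $\mathcal K\cup\{0\}$. The smoothed density $1+f$ is nonnegative, and $f$ contains only modes with odd $j_1$. Hence $f(x+Le_1/2)=-f(x)$, which forces $|f|\le1$. Parseval's identity gives

$$1\ge\frac{S_{\max}}N\sum_{j_1\text{ odd}}W_k^2\ge\frac{S_{\max}(J+1)^d}{CN}.$$

Since $|\mathcal K|\le C(J+1)^d$, it follows that $\chi S_{\max}\le C$. ∎

***Two-lattice seed –*** We prove Theorem 3, with constants now depending on $K$. Let $G_1,G_2,G_3$ be shortest vectors of $\Lambda^*$ with zero sum. Choose $t$ so that the numbers $G_j\cdot t/2$ are, modulo $\pi$, the angles of a triangle with sides $1,\sqrt2,2$. By the law of sines, the numbers $\sin^2(G_j\cdot t/2)$ are nonzero and in the ratio $1:2:4$.

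The seed $\Lambda\cup(\Lambda+t)$ has $\widehat\rho=0$ on $\mathcal K$. For a displacement field $u$ on the seed, let $u^\natural(q)\in\mathbb C^4$ collect the $\Lambda^*$-periodic Fourier transforms of its restrictions to the two sublattices. Then

$$k\cdot\widehat u(k)=\mathcal J(k)\,u^\natural(k),\qquad\mathcal J(k)=(k^{\mathsf T},\ e^{ik\cdot t}k^{\mathsf T}).$$

We claim that, for $q\notin\Lambda^*$, the rows $\mathcal J(k)$ with $k\in q+\Lambda^*$ and $|k|<K_*$ are linearly independent. Use units in which $K_*=1$. These wave-vectors are then at mutual distances $1$ or $\sqrt3$.

If all distances equal $1$, there are at most three wave-vectors, and their phases $e^{ik\cdot t}$ are distinct. Two such rows are independent. A dependence among three would force the wave-vectors to be parallel, which is impossible for the vertices of a triangle.

Otherwise, put $a=\sqrt3/2$ and choose axes so that two of them are $k_{1,4}=(x\mp a,y)$. Both lie in the open unit disk, so $|x|<(1/2-|y|)/\sqrt3$. The only other candidates are $k_{2,3}=(x,y\mp1/2)$.

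Write $[ij]=\det(k_i,k_j)$, and let $G_\pm=(a,\pm1/2)$. Use Laplace expansion and the identity $[12][34]-[13][24]+[14][23]=0$. The determinant of the four rows is then a nonzero multiple of

$$[12][34]\sin^2(G_+\cdot t/2)-[13][24]\sin^2(G_-\cdot t/2).$$

With $\kappa=a/2$, $X=x/2$ and $Y=ay$, direct computation gives

$$\frac{[12][34]}{[13][24]}=\frac{\kappa-Y-X}{\kappa-Y+X}\cdot\frac{\kappa+Y+X}{\kappa+Y-X}.$$

Since $|X|<(\kappa-|Y|)/3$, one factor lies in $(1/2,1]$ and the other in $[1,2)$. Their product lies in $(1/2,2)$, so it is not a ratio of two distinct numbers among $1,2,4$. The determinant is therefore nonzero, which proves the claim.

Now consider, for given vectors $W(k)$, the equations

$$\mathcal J(k)\,u^\natural(q)=k\cdot W(k)\qquad(k\in q+\Lambda^*,\ |k|\le K).$$

Near any $q\notin\Lambda^*$, the claim provides a solution that is linear in $W$, with coefficients smooth in $q$. Near $q\in\Lambda^*$, only one $k$ occurs, and we take $u^\natural=(W(k),0)$. A smooth partition of unity combines these local solutions into

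$$u^\natural(q)=\sum_{k\in q+\Lambda^*}H(k)W(k),$$

where $H$ is smooth, compactly supported and independent of $n$.

Take $W=\widehat\omega$ for a real periodic vector measure $\omega$, and keep the real part of $u$. This defines an operator $T$ with $k\cdot\widehat{T\omega}=k\cdot\widehat\omega$ on $\mathcal K$. By Poisson summation, $T$ acts on each sublattice as convolution with a fixed Schwartz kernel.

Displacing each seed point $r$ by $u(r)$ gives, exactly on $\mathcal K$,

$$\widehat\rho(k)=ik\cdot(\widehat u+\widehat\omega_u),\qquad\omega_u=\sum_ru(r)\int_0^1(\delta_{r+\tau u(r)}-\delta_r)\,d\tau .$$

The kernel is smooth and rapidly decaying. On the ball $\|u\|_\infty\le\varrho\le1$, the map $u\mapsto T\omega_u$ therefore has Lipschitz constant at most $C\varrho$, and it vanishes at $u=0$.

Let $\zeta_k=z_k\sqrt{NS_0(k)}$, with $|z_k|=1$ and $z_{-k}=\bar z_k$. Define $\omega_0$ by $\widehat\omega_0(k)=-ik\zeta_k/|k|^2$ on $\mathcal K$, and by zero elsewhere. Then $|\widehat\omega_0|\le\sqrt{Ns_0}$.

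The field $T\omega_0$ is the real part of a matrix applied to the independent phases $z_k$. This matrix has $2N$ rows, at most $N$ columns, and entries at most $C\sqrt{s_0/N}$. Its norm is at most $C\sqrt{s_0}$ by Parseval's identity, because each class modulo $\Lambda^*$ contains at most four vectors of $\mathcal K$. A product with it costs $O(1)$ FFTs. Lemma 1 therefore yields $\|T\omega_0\|_\infty\le C\sqrt{s_0}$.

For small $s_0$, the map $u\mapsto T\omega_0-T\omega_u$ preserves the ball of radius $2C\sqrt{s_0}$ and contracts it by a factor $1/2$. Its fixed point satisfies $\widehat\rho(k)=\zeta_k$ on $\mathcal K$. The displacements are small, so the points remain separated.

Finally, changing $u$ by $\delta$ in the maximum norm changes $\widehat\rho$ by at most $NK\delta$ on $\mathcal K$. Thus $p=O(\log(N/\varepsilon))$ iterations suffice. In each, we evaluate $\widehat\omega_u$ on the support of $H$ by expanding $e^{i\tau k\cdot u}$ to order $p$. This uses $O(p^2)$ FFTs and perturbs the iterate by at most $NC^p/p!$. The total cost is $O(Np^3\log N)$, which proves Theorem 3. ∎
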